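# Optimal convergence rates for a diffusive disordered mean-field model with random jumps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Erny proved that a mean-field jump system with frozen random weights $U_j/\sqrt N$ converges to a diffusion with a random drift. His rate is $\ln N/\sqrt N$, for products of $C^3_b$ test functions and weights with exponential moments. We obtain the optimal rate $N^{-1/2}$ for all bounded Lipschitz functions of finitely many times, assuming only a third moment and allowing the jump rate to vanish. Convergence itself needs only a finite variance. When the jump rate is bounded below, we also determine the exact order of convergence of the whole path in a Skorokhod distance: it is $N^{-1/2}\,\mathbb E\max_{j\le N}|U_j|$.

## 1. Model and results

Let $U,U_1,U_2,\dots$ be i.i.d. and centered, with variance $\sigma^2\in(0,\infty)$. Let $\pi_j$ be Poisson measures on $\mathbb R_+^2$ with Lebesgue intensity, $B$ a Brownian motion, and $W\sim\mathcal N(0,\sigma^2)$. Given $b:\mathbb R\to\mathbb R$ and $f:\mathbb R\to\mathbb R_+$, consider
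$$dX^N_t=b(X^N_t)\,dt+\sum_{j=1}^N\frac{U_j}{\sqrt N}\int_{\mathbb R_+}1_{\{z\le f(X^N_{t-})\}}\,\pi_j(dt,dz),\qquad X_0^N\sim\nu_0^N,\tag{1}$$
$$d\bar X_t=(b+Wf)(\bar X_t)\,dt+\sigma\sqrt{f(\bar X_t)}\,dB_t,\qquad \bar X_0\sim\bar\nu_0 .\tag{2}$$
In each equation, all the random inputs are independent. The assumption on the coefficients in [1] is:

**(H)** $b$, $f$ and $h:=\sqrt f$ are $C^4$, with bounded derivatives of orders 1 to 4.

### Previous results

Pfaffelhuber, Rotter and Stiefel [2] proved convergence for Hawkes processes with Rademacher weights. To my knowledge, the best result for (1) is the main theorem of Erny [1]. He assumes (H), an exponential moment for $U$, uniformly bounded sixth moments for $\nu_0^N$, and $\nu_0^N\to\bar\nu_0$ in the Kantorovich–Rubinstein distance $d_{KR}$. He proves that $X^N\Rightarrow\bar X$ in $D(\mathbb R_+,\mathbb R)$, and that for $g_i\in C^3_b$, $t_i\le T$ and large $N$,
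$$\Big|\mathbb E\prod_{i\le k}g_i(X^N_{t_i})-\mathbb E\prod_{i\le k}g_i(\bar X_{t_i})\Big|\le C_{T,k,g_1,\dots,g_k}\Big(d_{KR}(\nu_0^N,\bar\nu_0)+\frac{\ln N}{\sqrt N}\Big).$$
For one Lipschitz test function, smoothing this estimate gives only $(\ln N/\sqrt N)^{1/3}$. No rate on path space is given.

The following results concern related models.

- When the weights are resampled at every jump, so that there is no environment, [3] gives the rate $N^{-1/2}$ for $C_b^3$ test functions.
- Rough test functions for jump equations are treated in [4] by smoothing, with a loss in the exponent, and in [5] under nondegeneracy assumptions.
- For a system with resets, $\inf f>0$ and exponential moments, [6] gives the pathwise rate $(\ln N)^{1/5}N^{-1/10}$.

### New results

Let $d_{BL}\le d_{KR}$ be the distance defined by 1-Lipschitz test functions bounded by 1. Give $\mathbb R^k$ the maximum norm, and put
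$$\delta_N=\mathbb E\big[U^2\min(1,|U|/\sqrt N)\big].$$
We always have $\delta_N\to0$. Moreover $\delta_N\le N^{1-p/2}\,\mathbb E|U|^p$ for $2\le p\le3$.

**Theorem 1.** *Assume (H).*

*(a) There is $C=C(b,f,\sigma,T)$ such that, for all $N,k\ge1$, all $0\le t_1\le\dots\le t_k\le T$ and every 1-Lipschitz $G:\mathbb R^k\to[-1,1]$,*
$$\big|\mathbb EG(X^N_{t_1},\dots,X^N_{t_k})-\mathbb EG(\bar X_{t_1},\dots,\bar X_{t_k})\big|\le Ck^2\big(1+\mathbb E|X^N_0|^2\big)\delta_N+C\,d_{BL}(\nu_0^N,\bar\nu_0).$$
*In particular, the rate is $N^{-1/2}$ if $\mathbb E|U|^3<\infty$.*

*(b) If $\nu_0^N\to\bar\nu_0$ weakly, then $X^N\Rightarrow\bar X$ in $D(\mathbb R_+,\mathbb R)$.*

*(c) Even for smooth $G$, the rate $N^{-1/2}$ cannot be improved, and no moment of order less than 3 guarantees it.*

For a càdlàg path $\xi$ and a continuous path $\eta$, let
$$d_T(\xi,\eta)=1\wedge\inf_\lambda\sup_{t\le T}\big(|\lambda(t)-t|+|\xi(t)-\eta(\lambda(t))|\big),$$
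where $\lambda$ ranges over the increasing homeomorphisms of $\mathbb R_+$. This is Skorokhod's $J_1$ distance without the constraint $\lambda(T)=T$. We have $\xi_n\to\eta$ in $D(\mathbb R_+,\mathbb R)$ if and only if $d_T(\xi_n,\eta)\to0$ for every $T$.

**Theorem 2.** *Assume that $b$ and $f$ are Lipschitz, $\inf f>0$, $\mathbb E|U|^3<\infty$, and that $\nu_0^N=\bar\nu_0$ has a first moment. Put $m_N=N^{-1/2}\,\mathbb E\max_{j\le N}|U_j|$. For every $T>0$ there are $c,C>0$ such that, for all $N$,*
$$c\,m_N\le\inf\mathbb E\,d_T(X^N,\bar X)\le C\,m_N,$$
*where the infimum is over all couplings of $X^N$ and $\bar X$.*

The exact order on path space thus depends on the tails of the weights:

| Weights | Order of $m_N$ |
|---|---|
| bounded | $N^{-1/2}$ |
| Gaussian | $\sqrt{\ln N/N}$ |
| Laplace | $\ln N/\sqrt N$ |
| Pareto tails of index $p>3$ | $N^{1/p-1/2}$ |

Theorem 1 contains the main theorem of [1]. Theorem 2 needs $f$ to be bounded below, and it does not claim the same rate in the uniform norm.

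The main difficulty in Theorem 1 is that the diffusion does not smooth where $f$ vanishes. We measure its smoothing by the expected remaining quadratic variation, and remove a resulting logarithmic divergence with an explicit corrector. The general tools are classical: comparison of generators as in [1, 3], the Bernstein–Oleinik method for derivative bounds, perturbed test functions, Malliavin integration by parts, and Stein's method. Theorem 2 uses Skorokhod embedding, which was applied to convergence rates in, for example, [7, 8].

## 2. Conventions and basic estimates

For an environment $u=(u_1,\dots,u_N)\in\mathbb R^N$, put
$$w=\sum_ju_j,\qquad v=\sum_ju_j^2,\qquad\rho=\sum_j|u_j|^3,\qquad m=\max_j|u_j|,\qquad\beta=b+wf .$$
Call $u$ *admissible* if $\sigma^2/2\le v\le2\sigma^2$.

Let $X$ solve (1) with $u_j$ in place of $U_j/\sqrt N$ and $X_0=x$. Its semigroup is denoted $Q_t$. Its generator is
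$$A\varphi=\beta\varphi'+\tfrac v2f\varphi''+f\sum_jR_{u_j}\varphi,\qquad R_z\varphi(x)=\varphi(x+z)-\varphi(x)-z\varphi'(x)-\tfrac{z^2}2\varphi''(x).$$
For $\varsigma\in[\sigma/2,2\sigma]$, let $Y=Y^{x,w,\varsigma}$ solve $dY=\beta(Y)\,dt+\varsigma h(Y)\,dB$ with $Y_0=x$. Its semigroup is denoted $P^{w,\varsigma}_t$.

Write $\langle x\rangle=1+|x|$, $Z_t^*=\sup_{s\le t}|Z_s|$ and $Z^*=Z^*_T$. Constants $C$ depend on $b,f,\sigma,T$ and on fixed exponents. In the estimates for Theorem 2 they may also depend on the laws of $U$ and $\bar X_0$.

**The symbol $\Lambda$ denotes a quantity of the form $Ce^{C|w|}$**, which may change from line to line. Subscripted versions are fixed.

In both theorems, $b$, $f$ and $h$ are Lipschitz.

**Lemma 3.** *Let $Z$ be a continuous adapted process in a separable Hilbert space, with $Z_0$ deterministic and*
$$Z_t=\xi_t+\int_0^t\alpha_sZ_s\,ds+\int_0^t\gamma_sZ_s\,dB_s .$$
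*Suppose $\alpha,\gamma$ are real progressive processes with $|\alpha|\le C(1+|w|)$ and $|\gamma|\le C$. Then $\|Z^*\|_p\le\Lambda\|\xi^*\|_p$ for $p\ge2$.*

*Proof.* By stopping, assume that $Z$ is bounded. If $0\le t-s\le c/(1+|w|)$ with $c$ small, the Burkholder–Davis–Gundy inequality gives
$$\|Z_t^*\|_p\le\|Z_s^*\|_p+2\|\xi^*\|_p+\tfrac12\|Z^*_t\|_p .$$
Iterate $O(1+|w|)$ times. ∎

We call $\xi$ the *source*. Writing differences of Lipschitz coefficients as bounded multiples of differences of solutions, we get, for $|w-w'|\le1$,
$$\|Y^*\|_p\le\Lambda\langle x\rangle,\qquad\|(Y^{x,w,\varsigma}-Y^{x',w',\varsigma'})^*\|_p\le\Lambda\big(|x-x'|+\langle x\rangle(|w-w'|+|\varsigma-\varsigma'|)\big).\tag{3}$$

For admissible $u$ we have $A(x^2)=2x\beta+vf\le C(1+|w|)(1+x^2)$. Also, $X-\int\beta(X)\,dt$ is a local martingale with bracket $v\int f(X)\,dt$. Gronwall's and Doob's inequalities give non-explosion and
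$$\|X^*\|_2\le\Lambda\langle x\rangle.\tag{4}$$

## 3. A Wasserstein bound in a fixed environment

**Proposition 4.** *Assume (H). If $u$ is admissible, $t\le T$ and $g$ is 1-Lipschitz, then*
$$|Q_tg(x)-P_t^{w,\sqrt v}g(x)|\le\Lambda\rho\langle x\rangle .$$

*Proof.* For any fixed $\Lambda_0\ge1$, the claim follows from (3) and (4) when $\rho>1/\Lambda_0$. So assume $\rho\le1/\Lambda_0$, with $\Lambda_0$ to be chosen in Step 2. Primes denote derivatives in $x$.

**Step 1: smoothing.** Since $h\ge0$ and $h''$ is bounded, we have $0\le h(x)+zh'(x)+Cz^2$ for all $z$. This gives Glaeser's inequality $h'^2\le Ch$, and hence $|f'|\le Cf^{3/4}$.

Take $\chi\in C_c^\infty$ with integral 1 and vanishing moments of orders 1, 2, 3. Let $\chi_\epsilon=\epsilon^{-1}\chi(\cdot/\epsilon)$, and set
$$\tilde\beta=\beta*\chi_{\sqrt\rho},\qquad\tilde f=f*\chi_{\sqrt\rho}+C_0\rho^2,\qquad\tilde g=g*\chi_\rho .$$
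For $C_0$ large, Taylor's formula gives
$$\rho^2\le\tilde f-f\le C\rho^2,\quad|\tilde f'-f'|\le C\rho^{3/2},\quad|\tilde\beta-\beta|\le\Lambda\rho^2,\quad|\tilde g-g|\le C\rho.\tag{5}$$
Consequently
$$|\tilde f'|\le C\min(1,\tilde f^{3/4})\le C\tilde f^{1/2}.\tag{6}$$
For $n\ge1$ we also have
$$|\tilde g^{(n)}|\le C\rho^{1-n},\qquad|\tilde\beta^{(n)}|+|\tilde f^{(n)}|\le C(1+|w|)\rho^{-(n-4)_+/2}.$$

Let $\tilde Y$ be the diffusion with generator $\tilde L=\tilde\beta\partial_x+\frac v2\tilde f\partial_x^2$, and let $\tilde P_s$ be its semigroup. Put $\mathcal D=\partial_s-\tilde L$ and $\phi(s,x)=\tilde P_s\tilde g(x)$, so that $\mathcal D\phi=0$. Since $|\tilde f^{1/2}-h|\le C\rho$, Lemma 3 gives
$$|\phi(t,x)-P_t^{w,\sqrt v}g(x)|\le\Lambda\rho.\tag{7}$$

The functions $\tilde\beta$ and $\tilde f^{1/2}$ have bounded derivatives of every positive order. By differentiability of the flow [9], $\phi$ and $\tilde P_s\tilde f$ are therefore smooth, and their $x$-derivatives of positive order are bounded on $[0,T]\times\mathbb R$. These bounds may depend on $\rho$. They serve only to justify the maximum principle, which follows from Itô's formula: if $F$ is smooth and bounded and $\mathcal DF\le cF$, then $F(s,\cdot)\le e^{cs}\sup F(0,\cdot)$.

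Put $q_n=\partial_x^n\phi$. Differentiating $\mathcal D\phi=0$ gives
$$\mathcal Dq_n=\frac{nv}2\tilde f'q_{n+1}+\sum_{i=1}^nc_{n,i}q_i,\qquad c_{n,i}=\binom n{i-1}\tilde\beta^{(n-i+1)}+\frac v2\binom n{i-2}\tilde f^{(n-i+2)},\tag{8}$$
where $\binom n{-1}=0$.

For $i\le n\le6$, put $e_{n,i}=\rho^{4-n}$ if $n\ge5$ and $i\le3$, and $e_{n,i}=1$ otherwise. Then $|c_{n,i}|\le C(1+|w|)e_{n,i}^{1/2}$. We have $\mathcal D(q_n^2)=2q_n\mathcal Dq_n-v\tilde fq_{n+1}^2$, so (6) and Young's inequality give
$$\mathcal D(q_n^2)\le-\tfrac34v\tilde fq_{n+1}^2+C(1+|w|)\sum_{i\le n}e_{n,i}q_i^2.\tag{9}$$
The same inequality holds for the derivatives of $\tilde P_s\tilde f$. Summing it over $n\le3$ and applying the maximum principle shows that $|\partial_x^n\tilde P_s\tilde f|\le\Lambda$ for $n=1,2,3$.

**Step 2: the remaining variance.** Let $V(s,x)=\int_0^s\tilde P_r\tilde f(x)\,dr$. Then $0\le V\le\Lambda\langle x\rangle$ and $|V'|+|V''|+|V'''|\le\Lambda$. By (6) and Lemma 3, $\|\partial_x\tilde Y_r\|_4\le\Lambda$. Hölder's inequality and (6) now give
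$$|V'|\le\mathbb E\int_0^s|\tilde f'(\tilde Y_r)\,\partial_x\tilde Y_r|\,dr\le\Lambda V^{3/4}.$$

Let $\mathcal G=-\partial_s+A$, the generator of $r\mapsto(t-r,X_r)$. By (5), every smooth $\varphi$ satisfies
$$\Big|\mathcal G\varphi+\mathcal D\varphi-f\sum_jR_{u_j}\varphi\Big|\le\Lambda\rho^2(|\varphi'|+|\varphi''|).\tag{10}$$
Since $\mathcal DV=\tilde f$, there is $\Lambda_1\ge1$ with $\mathcal GV\le-\tilde f+\Lambda_1\rho f+\Lambda_1\rho^2$. Take $\Lambda_0=2\Lambda_1$ and define
$$\omega=\rho^2+V+\Lambda_1\rho^2s,\qquad\ell=(1+\omega^{-1})^{-1/2},\qquad\hat\ell=(\rho^{-1}+\omega^{-1})^{-1/2}.$$
Then $\rho/\sqrt2\le\hat\ell\le\ell\le\min(1,\sqrt\omega)\le\sqrt2\,\ell$, and
$$\mathcal G\omega\le-\tfrac12\tilde f,\quad0\le\mathcal D\omega\le\Lambda\tilde f,\quad|\mathcal D\omega-f|\le\Lambda\rho^2,\quad|\omega'|\le\Lambda\ell^{3/2},\quad|\omega''|+|\omega'''|\le\Lambda.\tag{11}$$

Let $\Psi\ge0$ be continuous and nonincreasing on $[\rho^2,\infty)$, and put $H(y)=\int_{\rho^2}^y\Psi$. The function $H$ is concave, and $\mathcal G$ is the sum of a first-order operator and a jump operator. Hence
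$$\mathcal G[H(\omega)]\le\Psi(\omega)\,\mathcal G\omega\le-\tfrac12\tilde f\,\Psi(\omega).$$
Dynkin's formula, localization and $H\ge0$ give the occupation bound
$$\mathbb E\int_0^t\big(\tilde f\,\Psi(\omega)\big)(t-r,X_r)\,dr\le2\int_{\rho^2}^{\omega(t,x)}\Psi(y)\,dy.\tag{12}$$

**Step 3: weighted derivative bounds.** We claim that
$$|q_n|\le\Lambda\ell^{1-n}\quad(1\le n\le4),\qquad|q_n|\le\Lambda\ell^{-3}\hat\ell^{\,4-n}\quad(n=5,6).\tag{13}$$

Put $\Omega_n=\ell^{2(n-1)}$ for $n\le4$, and $\Omega_n=\ell^6\hat\ell^{\,2(n-4)}$ for $n=5,6$. Then $\Omega_n\le\omega\,\Omega_{n-1}$ for $n\ge2$. Since $\hat\ell^2\le\rho$, we also have $e_{n,i}\Omega_n\le\Omega_i$ for $i\le n$.

Each $\Omega_n$ is a product of $n-1$ factors of the form $\omega/(1+c\omega)$ with $c>0$. Its $i$-th derivative in $\omega$ is thus bounded by $C\Omega_n\omega^{-i}$. By (11),
$$|\Omega_n'|\le\Lambda\Omega_n\omega^{-1/2},\qquad|\mathcal D\Omega_n|\le\Lambda\tilde f\,\Omega_n/\omega .$$
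The product rule reads
$$\mathcal D(\Omega_nq_n^2)=\Omega_n\mathcal D(q_n^2)+q_n^2\,\mathcal D\Omega_n-2v\tilde f\,\Omega_n'q_nq_{n+1}.$$
With (9) and Young's inequality, it gives
$$\mathcal D(\Omega_nq_n^2)\le-\tfrac v2\tilde f\,\Omega_nq_{n+1}^2+\Lambda_2\tilde f\,\Omega_{n-1}q_n^2+C(1+|w|)\sum_{i\le n}\Omega_iq_i^2 .$$
The middle term is absent for $n=1$, because $\Omega_1=1$.

Let $\gamma=\min(1,v/(2\Lambda_2))$ and $F=\sum_{n=1}^6\gamma^n\Omega_nq_n^2$. In $\mathcal DF$, the middle term of index $n$ is absorbed by the negative term of index $n-1$. So $\mathcal DF\le C(1+|w|)F$. At $s=0$ we have $\omega=\rho^2$, which gives $F(0,\cdot)\le C$. The maximum principle yields $F\le\Lambda$, and (13) follows.

**Step 4: expansion of one jump.** By (11), $\sqrt\omega$ is $\Lambda$-Lipschitz in $x$. So there is $\Lambda_3\ge1$ such that, if $|z|\le\ell(s,x)/\Lambda_3$, then on the segment from $x$ to $x+z$ both $\ell$ and $\hat\ell$ stay within a factor 2 of their values at $x$. Call such $z$ *short*, and all other $z$ *long*. By (13),
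$$|R_z\phi-\tfrac16z^3q_3|\le\Lambda z^4\ell^{-3}\quad(z\text{ short}),\qquad|R_z\phi|\le\Lambda(|z|+z^2/\ell)\le\Lambda z^2/\ell\quad(z\text{ long}).\tag{14}$$

For $y>0$, define
$$k_z(y)=\frac{z^3}6\,\frac y{y+z^2}\,\frac1{(1+y)^2},\qquad\psi_z(y)=\min(z^2y^{-1/2},\,z^4y^{-3/2}).$$
Note that $\int_0^\infty\psi_z=4|z|^3$. We claim that
$$|R_z\phi-k_z(\omega)q_3|\le\Lambda\big(\psi_z(\omega)+|z|^3\big).\tag{15}$$
This follows from (13) and (14) in three cases.

- If $\omega\ge1$, then $\ell\asymp1$. Both $|R_z\phi|$ and $|k_z(\omega)q_3|$ are at most $\Lambda|z|^3$.
- If $\omega<1$ and $z$ is short, then $|z|\le\sqrt\omega\asymp\ell$ and $\psi_z(\omega)=z^4\omega^{-3/2}$. Combine (14) with $|z^3/6-k_z(\omega)|\le|z|^3(z^2/\omega+2\omega)$ and $|q_3|\le\Lambda/\omega$.
- If $\omega<1$ and $z$ is long, then $\sqrt\omega\le\Lambda|z|$. Hence $|k_z(\omega)q_3|\le\Lambda|z|\le\Lambda z^2\omega^{-1/2}\le\Lambda\psi_z(\omega)$. By (14), $|R_z\phi|$ obeys the same final bound.

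**Step 5: the corrector.** The sum $\sum_jk_{u_j}(\omega)q_3$ can be of size $\rho/\omega$, and inserting this in (12) would cost a factor $\ln(1/\rho)$. We cancel it instead. Put
$$K(y)=\int_0^y\sum_jk_{u_j},\qquad\kappa=K(\omega),\qquad\zeta=\kappa\,q_3 .$$
We have $|K(y)|\le\rho y/(1+y)$, and $|K^{(n)}(y)|\le C\rho y^{1-n}$ for $n=1,2,3$. By (11) and $\omega^{-1}\le\ell^{-2}$,
$$|\kappa|\le\rho\ell^2,\qquad|\kappa'|\le\Lambda\rho\ell^{3/2},\qquad|\kappa''|\le\Lambda\rho,\qquad|\kappa'''|\le\Lambda\rho/\ell .$$
With (13), this gives
$$|\zeta|\le\Lambda\rho,\qquad|\partial_x^n\zeta|\le\Lambda\rho\,\ell^{-1}\hat\ell^{\,1-n}\quad(n=1,2,3).\tag{16}$$

It follows that $|R_z\zeta|\le\Lambda\rho|z|^3\ell^{-1}\hat\ell^{-2}$. For short $z$, this is Taylor's formula. For long $z$, bound each term of $R_z\zeta$ by (16) and use $\hat\ell\le\ell\le\Lambda|z|$. Summing over the jumps,
$$\sum_j|R_{u_j}\zeta|\le\Lambda(\rho\ell^{-1}+\rho^2\ell^{-3}).\tag{17}$$

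Next,
$$\mathcal D\zeta=K^{(1)}(\omega)\,q_3\,\mathcal D\omega-\tfrac v2\tilde fK^{(2)}(\omega)\,\omega'^2q_3+\kappa\,\mathcal Dq_3-v\tilde f\kappa'q_4 .$$
We estimate the four terms in turn.

- The first differs from $f\sum_jk_{u_j}(\omega)q_3$ by at most $\Lambda\rho^3\ell^{-2}\le\Lambda\rho$.
- The second is bounded by $\Lambda\rho\tilde f\ell^{-1}$.
- By (6), (8) and (13), the third is bounded by $\Lambda\rho(1+\tilde f^{3/4}\ell^{-1})\le\Lambda\rho(1+\tilde f\ell^{-4/3})$.
- The fourth is bounded by $\Lambda\rho\tilde f\ell^{-3/2}$.

Thus
$$\Big|\mathcal D\zeta-f\sum_jk_{u_j}(\omega)q_3\Big|\le\Lambda\rho(1+\tilde f\ell^{-3/2}).\tag{18}$$

**Step 6: conclusion.** For $\varphi=\phi+\zeta$, the right side of (10) is at most $\Lambda\rho$, by (13) and (16). Combining (10), (15), (17) and (18), we obtain
$$|\mathcal G(\phi+\zeta)|\le\Lambda\rho+\Lambda\tilde f\,\Psi(\omega),\qquad\Psi(y)=\sum_j\psi_{u_j}(y)+\rho(1+y^{-3/4})+\rho^2y^{-3/2}.$$
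This $\Psi$ is nonincreasing, and $\int_{\rho^2}^y\Psi\le C\rho(1+y)$.

Apply Dynkin's formula to $\phi+\zeta$. This function has linear growth, so (4) allows the localization to be removed. By (12),
$$\big|\mathbb E(\phi+\zeta)(0,X_t)-(\phi+\zeta)(t,x)\big|\le\Lambda\rho\langle x\rangle .$$
The proposition follows from $|\zeta|\le\Lambda\rho$, (5) and (7). ∎

### Several times

Fix $G$ and $t_1,\dots,t_k$ as in Theorem 1, and set $t_0=0$, $x_0=x$. Define
$$\Gamma(u)=\mathbb EG(X_{t_1},\dots,X_{t_k}),\qquad\Phi(w,\varsigma)=\mathbb EG(Y_{t_1},\dots,Y_{t_k}),$$
$$G_i(x_1,\dots,x_i)=\mathbb EG\big(x_1,\dots,x_i,Y^{x_i,w,\varsigma}_{t_{i+1}-t_i},\dots,Y^{x_i,w,\varsigma}_{t_k-t_i}\big).$$
Then $G_k=G$ and $G_0=\Phi$. By (3), $G_i$ is $\Lambda$-Lipschitz in $x_i$.

Take $\varsigma=\sqrt v$. By the Markov property, Proposition 4 and (4), consecutive terms of the sequence $\mathbb EG_i(X_{t_1},\dots,X_{t_i})$ differ by at most $\Lambda\rho\langle x\rangle$. Hence, for admissible $u$,
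$$|\Gamma(u)-\Phi(w,\sqrt v)|\le k\Lambda\rho\langle x\rangle.\tag{19}$$

## 4. Dependence on the parameters

With only three moments, $v-\sigma^2$ can be much larger than $N^{-1/2}$. To exploit its centering we need second derivatives of $\Phi$, although $G$ is only Lipschitz and $f$ may vanish. By mollification we may assume that $G$ is smooth with bounded derivatives. The bounds use only its Lipschitz constant.

**Proposition 5.** *Under (H), for $\varsigma\in[\sigma/2,2\sigma]$,*
$$|\partial_w\Phi|+|\partial_\varsigma\Phi|+|\partial_w\partial_\varsigma\Phi|+|\partial_\varsigma^2\Phi|\le k^2\Lambda\langle x\rangle^2 .$$

*Proof.* The bounds on the first derivatives follow from (3). Under (H), $Y$ is twice differentiable in its starting point, in its parameters, and in the Malliavin sense. The derivatives solve the formally differentiated equations [9, 10], and their moments grow at most polynomially in $x$. This justifies the differentiations below. Write $D$ for the Malliavin derivative.

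**The size of the noise.** Fix $t\le T$. Let $y$ solve $\dot y=\beta(y)$ with $y_0=x$, and put
$$F=Y_t,\qquad a=\|h(y)\|_{L^2[0,t]},\qquad\mathcal A=\|h(Y)\|_{L^2[0,t]},\qquad\bar a=1+a .$$
Since $f$ has linear growth, $\bar a\le\Lambda\langle x\rangle^{1/2}$. If $a=0$, then $Y=y$ on $[0,t]$ for all values of the parameters, and (21) and (22) below are trivial. So assume $a>0$.

Lemma 3 with source $\varsigma\int h(y)\,dB$ gives $\|(Y-y)_t^*\|_p\le\Lambda a$. Since $|\mathcal A-a|\le C(Y-y)_t^*$, we get $\|\mathcal A\|_p\le\Lambda a$.

For a lower bound, let $M=\int h(Y)\,dB$. Pathwise, Gronwall's inequality gives $(Y-y)^*_t\le\Lambda M_t^*$, so $a\le\mathcal A+\Lambda M^*_t$. The bracket of $M$ at time $t$ is $\mathcal A^2$. For $\epsilon\le1/2$, the exponential martingale inequality gives
$$\mathbb P(\mathcal A\le\epsilon a)\le\mathbb P\big(M^*_t\ge a/(2\Lambda),\ \mathcal A\le\epsilon a\big)\le2e^{-1/(8\Lambda^2\epsilon^2)}.$$
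Hence $\|\mathcal A^{-1}\|_p\le\Lambda/a$.

With $J=\partial_xY$, we have $D_rF=\varsigma h(Y_r)J_t/J_r$. Lemma 3 applies to both $J$ and $1/J$, with source 1. Writing $|DF|$ for the $L^2[0,t]$ norm, we conclude that
$$\big\||DF|^{-1}\big\|_p\le\Lambda/a.\tag{20}$$

**Derivatives of $F$.** The processes $DY$, $\partial_\varsigma Y$ and $\partial_wY$ satisfy the equation of Lemma 3 with $\alpha=\beta'(Y)$ and $\gamma=\varsigma h'(Y)$. Their sources at time $r$ are, respectively, $\varsigma h(Y_\cdot)1_{[0,r]}$, $M_r$ and $\int_0^rf(Y)$.

The second derivatives satisfy the same equation, with sources made of three kinds of terms:

- integrals of a product of two first derivatives against $\beta''(Y)\,dr$ or $\varsigma h''(Y)\,dB$;
- terms linear in one of these first derivatives, with a bounded coefficient proportional to $f'(Y)$ or $h'(Y)$;
- for $D\partial_\varsigma Y$ only, the term $h(Y_\cdot)1_{[0,r]}$.

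So, for $\nabla,\nabla'\in\{D,\partial_\varsigma\}$, Lemma 3 gives
$$\|\nabla F\|_p\le\Lambda a,\qquad\|\partial_wF\|_p+\|\nabla\nabla'F\|_p\le\Lambda a\bar a,\qquad\|\nabla\partial_wF\|_p\le\Lambda a\bar a^2 .$$

**One transition.** Let $\delta$ be the adjoint of $D$. We use the integration by parts formula
$$\mathbb E[\psi'(F)Z]=\mathbb E\big[\psi(F)\,\delta(Z\,DF/|DF|^2)\big]$$
and the inequality $\|\delta(\xi)\|_2\le\|\xi\|_2+\|D\xi\|_2$; see [10, §§1.3, 2.1]. We have $|D(DF/|DF|^2)|\le3|D^2F|/|DF|^2$. By (20), for every $\psi\in C^1$ whose derivative has polynomial growth,
$$|\mathbb E[\psi'(F)Z]|\le\Lambda\frac{\bar a}a\,\|\psi(F)\|_2\,\big(\|Z\|_4+\|DZ\|_4\big).$$
Write $P_t=P_t^{w,\varsigma}$. Taking $Z=\partial_\varsigma F$ and $Z=\partial_wF$ gives
$$|\partial_\varsigma P_t\psi(x)|\le\Lambda\langle x\rangle\|\psi(F)\|_2,\qquad|\partial_wP_t\psi(x)|\le\Lambda\langle x\rangle^{3/2}\|\psi(F)\|_2.\tag{21}$$

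Now let $g\in C^2$ be 1-Lipschitz, with $g''$ of polynomial growth, and let $\partial\in\{\partial_w,\partial_\varsigma\}$. Then
$$|\partial_\varsigma P_tg(x)|\le\Lambda\langle x\rangle^{1/2},\qquad|\partial_wP_tg(x)|\le\Lambda\langle x\rangle,\qquad|\partial\partial_\varsigma P_tg(x)|\le\Lambda\bar a^4\le\Lambda\langle x\rangle^2.\tag{22}$$
The first two bounds are direct. For the third, write
$$\partial\partial_\varsigma P_tg=\mathbb E[g'(F)\,\partial\partial_\varsigma F]+\mathbb E[g''(F)\,\partial F\,\partial_\varsigma F].$$
In the last term, integrate by parts with $\psi=g'$ and $Z=\partial F\,\partial_\varsigma F$, for which $\|Z\|_4+\|DZ\|_4\le\Lambda a^2\bar a^2$.

**Several transitions.** The function $\Phi$ is the integral of $G$ against $k$ successive transition kernels. So $\partial\partial_\varsigma\Phi$ is a sum of $k^2$ terms.

If both derivatives fall on the $j$-th kernel, apply the last bound of (22) to $G_j$, and then (3).

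Otherwise they fall on kernels $i<j$. Differentiate the $j$-th kernel and integrate all variables after $x_i$. By (22) and (3), the result is bounded by $\Lambda\langle x_i\rangle^{1/2}$ if this derivative is $\partial_\varsigma$, and by $\Lambda\langle x_i\rangle$ if it is $\partial_w$. Apply (21) to the $i$-th kernel. At most one of the two derivatives is $\partial_w$, so the outcome is at most $\Lambda\langle x_{i-1}\rangle^2$. By (3), its expectation is at most $\Lambda\langle x\rangle^2$. ∎

## 5. The random environment

From now on, let $u_j=N^{-1/2}U_j1_{\{|U_j|\le\sqrt N\}}$, so that $|u_j|\le1$. Each of the quantities
$$N\mathbb P(|U|>\sqrt N),\qquad N|\mathbb Eu_1|,\qquad|N\mathbb Eu_1^2-\sigma^2|,\qquad N\mathbb E|u_1|^3,\qquad N\mathbb Eu_1^4\tag{23}$$
is at most $\delta_N$. In particular, the truncation changes the environment with probability at most $\delta_N$. Also,
$$\tfrac34\sigma^2\min(1,\sigma/2)\,N^{-1/2}\le\delta_N\le\sigma^2 .$$

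**Lemma 6.** *Fix $\alpha>0$.*

*(i) $\mathbb Ee^{\alpha|w|}\le C$ and $\mathbb E\big[e^{\alpha|w|}(\rho+(v-\sigma^2)^2)\big]\le C\delta_N$.*

*(ii) If $\varphi$ is locally Lipschitz and $|\varphi'(s)|\le e^{\alpha|s|}$, then $|\mathbb E\varphi(w)-\mathbb E\varphi(W)|\le C\delta_N$.*

*(iii) If $\mathbb E|U|^3<\infty$, then $\delta_N\le Cm_N$ and $\mathbb E\big[e^{\alpha|w|}(m+|v-\sigma^2|)\big]\le Cm_N$.*

*Proof.* (i) By (23), $\mathbb Ee^{\pm\alpha u_1}=1+O(1/N)$. This gives the first bound.

Let $\mathbb E_\pm$ be the expectation with density proportional to $e^{\pm\alpha w}$. For $Z\ge0$, we have $\mathbb E[e^{\alpha|w|}Z]\le C(\mathbb E_+Z+\mathbb E_-Z)$. Under $\mathbb E_\pm$ the $u_j$ are i.i.d., and $u_1$ has density $1+O(|u_1|+1/N)$ with respect to its original law. By (23),
$$\mathbb E_\pm\rho+|\mathbb E_\pm v-\sigma^2|+\operatorname{Var}_\pm v\le C\delta_N.\tag{24}$$
The second bound follows.

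(ii) Let $\bar\varphi=\varphi-\mathbb E\varphi(W)$, so that $|\bar\varphi(s)|\le Ce^{\alpha|s|}$. Stein's equation $\sigma^2S'(s)-sS(s)=\bar\varphi(s)$ has the solution
$$S(s)=-\sigma^{-2}\int_0^\infty e^{-(sr+r^2/2)/\sigma^2}\bar\varphi(s+r)\,dr=\sigma^{-2}\int_{-\infty}^0e^{-(sr+r^2/2)/\sigma^2}\bar\varphi(s+r)\,dr .$$
Using the first formula for $s\ge0$ and the second for $s\le0$ gives $|S(s)|\le Ce^{\alpha|s|}$. The equation then gives $|S'(s)|+|S''(s)|\le Ce^{(\alpha+1)|s|}$.

Put $w_1=w-u_1$. By Taylor's formula, (i) and (23),
$$\mathbb E[wS(w)]=N\mathbb Eu_1\,\mathbb ES(w_1)+N\mathbb Eu_1^2\,\mathbb ES'(w_1)+O(\delta_N)=\sigma^2\mathbb ES'(w_1)+O(\delta_N).$$
Finally, $|\mathbb ES'(w)-\mathbb ES'(w_1)|\le C\mathbb E|u_1|\le C\delta_N$.

(iii) The first claim holds because $\delta_N\le\mathbb E|U|^3/\sqrt N$ and $m_N\ge\mathbb E|U|/\sqrt N$.

Put $y=2m_N$ and $p_s=N\mathbb P(|u_1|>s)$. For $s\ge y$, independence and Markov's inequality give
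$$\frac{p_s}{1+p_s}\le\mathbb P(m>s)\le\frac12 .$$
Hence $p_s\le2\mathbb P(m>s)$ for $s\ge y$. Integrating, we get $N\mathbb E[|u_1|;|u_1|>y]\le2\mathbb Em\le y$. Splitting each $u_j$ at level $y$ now gives
$$\mathbb E_\pm m\le y+CN\mathbb E[|u_1|;|u_1|>y]\le Cy,$$
$$\mathbb E_\pm|v-\mathbb E_\pm v|\le C\big(N\mathbb E[u_1^4;|u_1|\le y]\big)^{1/2}+CN\mathbb E[u_1^2;|u_1|>y]\le Cy .$$
Together with (24), this proves (iii). ∎

## 6. Proof of Theorem 1

**(a)** By (3) and $\mathbb Ee^{C|W|}<\infty$, the expectation $\mathbb EG(\bar X_{t_1},\dots,\bar X_{t_k})$ is a bounded $C$-Lipschitz function of the starting point. So replacing $\bar\nu_0$ by $\nu_0^N$ costs $C\,d_{BL}(\nu_0^N,\bar\nu_0)$. Truncating the environment costs $2\delta_N$. It remains to show that, for a fixed starting point $x$ and $L=k^2\langle x\rangle^2$,
$$|\mathbb E\Gamma(u)-\mathbb E\Phi(W,\sigma)|\le CL\delta_N.\tag{25}$$

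Put $\varphi_0(w)=\Phi(w,\sigma)$ and $\varphi_1(w)=\partial_\varsigma\Phi(w,\sigma)/(2\sigma)$. For every $u$,
$$|\Gamma(u)-\varphi_0(w)-(v-\sigma^2)\varphi_1(w)|\le L\Lambda\big(\rho+(v-\sigma^2)^2\big).\tag{26}$$
For admissible $u$, this follows from (19), Proposition 5 and Taylor's formula in $v$. For other $u$, it follows from $|v-\sigma^2|\ge\sigma^2/2$, $|\Gamma|\le1$, $|\varphi_0|\le1$ and $|\varphi_1|\le L\Lambda$.

By Lemma 6(i), the right side of (26) has expectation at most $CL\delta_N$. By Lemma 6(ii) and Proposition 5, $|\mathbb E\varphi_0(w)-\mathbb E\varphi_0(W)|\le CL\delta_N$.

For the remaining term, symmetry and independence give
$$\mathbb E[(v-\sigma^2)\varphi_1(w)]=(\mathbb Ev-\sigma^2)\,\mathbb E\varphi_1(w)+N\,\mathbb E\big[(u_1^2-\mathbb Eu_1^2)(\varphi_1(w)-\varphi_1(w-u_1))\big].$$
Proposition 5 gives $|\varphi_1(w)-\varphi_1(w-u_1)|\le CL|u_1|e^{C|w-u_1|}$. By (23), both terms are $O(L\delta_N)$. This proves (25).

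**(b)** Clipping the initial conditions to $[-K,K]$ changes the laws of the processes by an amount that is uniformly small in total variation when $K$ is large. So assume that the initial conditions are uniformly bounded. The finite-dimensional distributions then converge by (a).

For large $K$ and $N$, with probability arbitrarily close to 1, no weight is truncated, $u$ is admissible and $|w|\le K$. This event depends only on the environment. On it, (4) shows that the drift $\int\beta(X)\,dt$ and the bracket $v\int f(X)\,dt$ are Lipschitz on $[0,T]$ with tight Lipschitz constants. Both are therefore $C$-tight.

Locally square-integrable martingales started at 0 with $C$-tight brackets are tight, and adding a $C$-tight sequence preserves tightness [11, VI.4.13 and VI.3.33]. So $(X^N)$ is tight, which proves (b).

**(c)** Take $b=0$, $f=1$ and zero initial conditions. Then $\bar X_1\sim\mathcal N(0,2\sigma^2)$ and $X_1^N=N^{-1/2}\sum_jU_j\Pi_j$, where the $\Pi_j$ are independent Poisson(1) variables. We have $\mathbb E\Pi_1^2=2$ and $\mathbb E\Pi_1^3=5$.

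If $\mathbb E|U|^3<\infty$, expanding the characteristic function gives
$$\mathbb E\sin X_1^N-\mathbb E\sin\bar X_1=-\frac{5e^{-\sigma^2}\,\mathbb EU^3}{6\sqrt N}+o(N^{-1/2}).$$
So the order $N^{-1/2}$ is attained whenever $\mathbb EU^3\ne0$.

Now let $U$ be symmetric with $\mathbb P(|U|>s)=s^{-p}$ for $s\ge1$, where $2<p<3$. The function $\cos y-1+y^2/2$ is nonnegative, and at least 1 for $|y|\ge3$. Hence
$$\mathbb E\cos(U_1\Pi_1/\sqrt N)\ge1-\sigma^2/N+cN^{-p/2}.$$
Taking $N$-th powers gives, for large $N$,
$$\mathbb E\cos X_1^N-\mathbb E\cos\bar X_1\ge c'N^{1-p/2}.$$
This is of the order of $\delta_N$ and much larger than $N^{-1/2}$, although $U$ has all moments of order less than $p$. ∎

## 7. Proof of Theorem 2

### Lower bound

Since $\bar X$ is continuous, every coupling satisfies
$$d_T(X^N,\bar X)\ge1\wedge\tfrac12\max_{t\le T}|\Delta X_t^N| .$$
Given the weights, the particle with the largest $|U_j|$ jumps before time $T$ with probability at least $1-e^{-T\inf f}$. Thus $\mathbb Ed_T(X^N,\bar X)\ge c\,m'_N$, where $m_N'=\mathbb E[1\wedge N^{-1/2}\max_j|U_j|]$.

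We have $m_N\le m_N'+\mathbb E|U|^3/\sqrt N$ and $m_N'\ge\mathbb E[1\wedge|U|]/\sqrt N$. Hence $m_N\le Cm_N'$, which gives the lower bound.

### A coupling in a fixed environment

Fix $x$ and an admissible $u$ with $w^2\le N\sigma^2/4$. Put $\varsigma=(v-w^2/N)^{1/2}\in[\sigma/2,2\sigma]$. The empirical law of the $N$ numbers $u_j-w/N$ is centered, has variance $\varsigma^2/N$, and is supported in $[-2m,2m]$.

By Skorokhod's embedding theorem [12, Theorem 37.6], there is a stopping time $\tau$ such that $B_\tau$ has this law and
$$\mathbb E\tau=\varsigma^2/N,\qquad\mathbb E\tau^2\le4\,\mathbb EB_\tau^4\le16m^2\varsigma^2/N .$$
Since $B_{s\wedge\tau}$ is a conditional expectation of $B_\tau$, we also have $|B_s|\le2m$ for $s\le\tau$.

We now build $X$ from $B$ and from independent standard exponential variables $\varepsilon_n$. Start with $t_0=\theta_0=0$ and $X_0=x$. At step $n$:

1. From time $t_{n-1}$, follow $\dot X=b(X)$ until the time $t_n$ at which $N\int_{t_{n-1}}^{t_n}f(X)\,dt=\varepsilon_n$. Put $x_n=X_{t_n-}$ and $c_n=\varsigma h(x_n)$.
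2. Apply the stopping rule $\tau$ to the Brownian motion $s\mapsto c_n(B_{\theta_{n-1}+s/c_n^2}-B_{\theta_{n-1}})$. Call the result $\tau_n$.
3. Put $\theta_n=\theta_{n-1}+\tau_n/c_n^2$ and $X_{t_n}=x_n+w/N+c_n(B_{\theta_n}-B_{\theta_{n-1}})$.

Let $(\mathcal F_r)$ be the filtration of $B$, enlarged at time 0 by all the $\varepsilon_n$. The $\theta_n$ are stopping times, and $t_n,x_n$ are $\mathcal F_{\theta_{n-1}}$-measurable. By the strong Markov property, the pairs $(\tau_n,\Delta X_{t_n})$ are i.i.d. and independent of $(\varepsilon_n)$. Each jump has the law of $u_j$ with $j$ uniform. So $X$ has the required law.

**The two clocks.** Let $n(t)$ be the number of jumps up to time $t$, and put $\Theta_t=\theta_{n(t)}$. The point process $(t_n)$, marked by the pairs $(\tau_n,\Delta X_{t_n})$, has intensity $Nf(X_{t-})$ in its own filtration. In that filtration, the following processes are martingales:
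$$M^0_t=\Theta_t-t,\qquad M^1_t=\int_0^t\beta(X_{s-})\,dM^0_s,\qquad M^2_t=w\Big(\frac{n(t)}N-\int_0^tf(X_s)\,ds\Big).$$
Indeed, the compensator of $\Theta$ has rate $Nf\,\mathbb E\tau/(\varsigma^2f)=1$.

The bracket of $M^0$ has rate
$$\frac{Nf\,\mathbb E\tau^2}{\varsigma^4f^2}\le\frac{16m^2}{\varsigma^2\inf f}\le Cm^2 .$$
The bracket of $M^2$ has rate $w^2f(X)/N$, and $1/N\le m^2/v$. Put $R=2m+3(M^1)^*+(M^2)^*$. By (4) and Doob's inequality,
$$\|(M^0)^*\|_2+\|R\|_2\le\Lambda m\langle x\rangle.\tag{27}$$

**Comparison with the diffusion.** Set $\hat X_r=x_n$ for $r\in(\theta_{n-1},\theta_n]$. This process is $(\mathcal F_r)$-predictable. Define
$$Z_r=x+\int_0^r\beta(\hat X_s)\,ds+\varsigma\int_0^rh(\hat X_s)\,dB_s .$$
By construction,
$$Z_{\Theta_t}=x+\int_0^t\beta(X_{s-})\,d\Theta_s+\sum_{n\le n(t)}\Big(\Delta X_{t_n}-\frac wN\Big)=X_t+M^1_t-M^2_t .$$
For $r\in[\theta_{n-1},\theta_n]$ we also have $|Z_r-Z_{\theta_{n-1}}|\le2m+|\Delta M^1_{t_n}|$. Consequently, for $n\le n(T)$,
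$$|Z_r-X_t|\le R\qquad\text{whenever }r\in[\theta_{n-1},\theta_n]\text{ and }t\in[t_{n-1},t_n).\tag{28}$$
Letting $t\uparrow t_n$ shows that $|Z-\hat X|\le R$ on $(0,\Theta_T]$.

Since $\{n(T)=n\}\in\mathcal F_{\theta_n}$, the time $r_0=\Theta_T\wedge(T+1)$ is an $(\mathcal F_r)$-stopping time. Let $Y=Y^{x,w,\varsigma}$ be driven by $B$. Apply Lemma 3 on $[0,T+1]$ to $Z-Y$ stopped at $r_0$. The source is
$$\int(\beta(\hat X)-\beta(Z))\,ds+\varsigma\int(h(\hat X)-h(Z))\,dB,$$
also stopped at $r_0$. This gives
$$\|(Z-Y)^*_{r_0}\|_2\le\Lambda\|R\|_2\le\Lambda m\langle x\rangle.\tag{29}$$

Let $\lambda$ interpolate linearly between the points $(t_n,\theta_n)$, $0\le n\le n(T)$, and stay constant afterwards. On $[0,T]$ we have $|\lambda(t)-t|\le(M^0)^*$. We also have $|X_t-Z_{\lambda(t)}|\le R$, by (28) and the formula for $Z_{\Theta_t}$.

The maps $\lambda(t)+\epsilon t$ are increasing homeomorphisms of $\mathbb R_+$. Letting $\epsilon\downarrow0$, we get, for every continuous path $\eta$,
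$$d_T(X,\eta)\le(M^0)^*+R+(Z-Y)^*_{r_0}+(Y-\eta)^*_{T+1}.\tag{30}$$
Here we used that $\lambda\le r_0$ if $(M^0)^*\le1$. Otherwise (30) is trivial.

### Averaging over the environment

Let $\Xi(s)=\int_0^se^{\alpha|r|}\,dr$ with $\alpha$ large. Applying (3) along steps of length at most 1 gives, for all $w'\in\mathbb R$,
$$\mathbb E\,(Y^{x,w,\varsigma}-Y^{x,w',\sigma})^*_{T+1}\le\langle x\rangle\Big(\Lambda\big(|v-\sigma^2|+w^2/N\big)+C\,|\Xi(w)-\Xi(w')|\Big).\tag{31}$$

By Lemma 6(ii) and Kantorovich–Rubinstein duality, the weights can be coupled with $W$ so that $\mathbb E|\Xi(w)-\Xi(W)|\le C\delta_N$. Take $x\sim\bar\nu_0$, $B$ and $(\varepsilon_n)$ independent of one another and of the weights and $W$. Then $\bar X=Y^{x,W,\sigma}$ has the law given by (2).

Call the environment *good* if no weight is truncated, $u$ is admissible and $w^2\le N\sigma^2/4$. By (23) and Lemma 6(i), it is good with probability at least $1-C\delta_N$. On good environments, let $X^N=X$ as constructed above. On the others, generate $X^N$ from independent Poisson measures and use $d_T\le1$.

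By (27) and (29)–(31),
$$\mathbb E\,d_T(X^N,\bar X)\le C\delta_N+C\,\mathbb E\big[e^{C|w|}\big(m+|v-\sigma^2|+1/N\big)\big].$$
By Lemma 6, the right side is at most $Cm_N$. ∎

## References

1. X. Erny, *Annealed limit for a diffusive disordered mean-field model with random jumps*, Ann. Inst. Henri Poincaré Probab. Stat., pp. 510–532; arXiv:2210.13128.
2. P. Pfaffelhuber, S. Rotter, J. Stiefel, *Mean-field limits for non-linear Hawkes processes with excitation and inhibition*, Stochastic Process. Appl. 153 (2022), 57–78.
3. X. Erny, E. Löcherbach, D. Loukianova, *Mean field limits for interacting Hawkes processes in a diffusive regime*, Bernoulli 28 (2022), 125–149.
4. J.-C. Breton, N. Privault, *Wasserstein distance estimates for jump-diffusion processes*, arXiv:2212.04766.
5. V. Bally, Y. Qin, *Total variation distance between a jump-equation and its Gaussian approximation*, arXiv:2212.07417.
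6. X. Erny, E. Löcherbach, D. Loukianova, *Strong error bounds for the convergence to its mean field limit for systems of interacting neurons in a diffusive scaling*, arXiv:2111.05213.
7. W. A. Rosenkrantz, *On rates of convergence for the invariance principle*, Trans. Amer. Math. Soc. 129 (1967), 542–552.
8. S. Ankirchner, T. Kruse, M. Urusov, *Wasserstein convergence rates for random bit approximations of continuous Markov processes*, arXiv:1903.07880.
9. H. Kunita, *Stochastic Flows and Stochastic Differential Equations*, Cambridge University Press, 1990.
10. D. Nualart, *The Malliavin Calculus and Related Topics*, 2nd ed., Springer, 2006.
11. J. Jacod, A. N. Shiryaev, *Limit Theorems for Stochastic Processes*, 2nd ed., Springer, 2003.
12. P. Billingsley, *Probability and Measure*, 3rd ed., Wiley, 1995.
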